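\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\gr}{gr}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}

\title[Hilbert's thirteenth problem and isomonodromy]{On Hilbert's thirteenth problem for isomonodromic transcendents}
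\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper studies how many variables are needed to write down the solutions of a nonlinear algebraic differential system. We prove that a generic solution of the Garnier system in $n\geq 2$ variables, for any value of the parameters, is not a finite superposition of analytic functions of fewer than $n$ variables. The functions in the superposition are arbitrary, and they may be nested to any depth with algebraic functions, abelian functions and solutions of linear systems in any number of variables. This follows from a general lower bound: for a Hamiltonian system without differential invariants, a saving of $e$ variables forces the leaves to contain algebraic subvarieties of dimension $e$. We apply the bound also to the tau function, and to isomonodromic deformations of rank two connections on curves of genus $g$, which require $3g-3$ variables.
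\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec-1}

In his thirteenth problem, Hilbert \cite{Hil} asked for a proof that a given function of several variables cannot be built from functions of fewer variables. Continuous functions can always be built in this way, by the theorems of Kolmogorov and Arnold. For analytic functions there is a classical obstruction: a superposition satisfies an algebraic partial differential equation, and most functions satisfy none. We refer to \cite{Vit} for the history.

This obstruction says nothing about functions that are defined by algebraic differential equations. The basic nonlinear special functions of several variables are of this kind. They are the solutions of the Garnier system \cite{Gar,IKSY}, which we write in Schlesinger's form
\begin{equation}\label{schlesinger}
\frac{\partial A_j}{\partial t_i}=\frac{[A_i,A_j]}{t_i-t_j}\quad (j\neq i),\qquad
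\frac{\partial}{\partial t_i}\sum_{j=1}^{n+2}A_j=0,\qquad 1\leq i\leq n.
\end{equation}
Here $t_{n+1}=0$ and $t_{n+2}=1$. The matrices $A_1,\dots,A_{n+2}$ and $A_{n+3}=-\sum A_j$ are nonzero elements of $\mathfrak{sl}_2(\C)$ with fixed eigenvalues $\pm\theta_j/2$, taken up to simultaneous conjugation. The system has order $2n$, and for $n=1$ it is the sixth Painlev\'e equation. We address two questions.

\begin{description}
\item[Question (A)] \emph{Can the general solution of the Garnier system in $n$ variables be expressed through Painlev\'e transcendents, or through any other functions of fewer than $n$ variables?}
\item[Question (B)] \emph{For a nonlinear differential system, which geometric invariant bounds from below the number of variables that its solutions require?}
\end{description}

We give the word ``expressed'' a generous meaning.

\begin{definition}\label{def-reducible}
Fix integers $d,r\geq 1$. Start from the field $E=\C(t_1,\dots,t_n)$ of functions on a ball. Enlarge $E$ finitely many times, shrinking the ball when necessary, by adjoining one of the following together with all its derivatives:
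\begin{enumerate}
\item a function algebraic over $E$;
\item a function $\varphi(u_1,\dots,u_d)$, where $u_1,\dots,u_d\in E$ and $\varphi$ is an \emph{arbitrary} holomorphic function;
\item a fundamental solution of an integrable linear system with coefficients in $E$, or an abelian function with arguments in $E$;
\item a solution of a system $\partial w/\partial t_i=R_i(w)$, $1\le i\le n$, in fewer than $r$ unknowns, with $R_i$ rational over $E$.
\end{enumerate}
The elements of the fields obtained in this way are called \emph{$(d,r)$-reducible}.
\end{definition}

Operation (2) is the subject of this paper. The others are those of the irreducibility theory of the Painlev\'e equations. They are allowed in all $n$ variables, so that the arguments $u_a$ in (2) may involve, for instance, periods, theta functions and Lauricella functions.

\subsection{Previous and related results}

Ostrowski \cite{Ost} proved that $\sum_{m\ge1} x^m/m^y$ is not a superposition of analytic functions of one variable and algebraic functions of any number of variables, by showing that it satisfies no algebraic differential equation. Within Beloshapka's theory of analytic complexity \cite{Bel}, Stepanova \cite{Ste} constructed functions of two variables that do satisfy such an equation but are not superpositions of functions of one variable and addition. The algebraic form of Hilbert's problem is open, see \cite{ER}.

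Nishioka \cite{Nis} and Umemura \cite{Ume} proved that the first Painlev\'e transcendents cannot be reached by operations of types (1), (3) and (4) with $r=2$. Casale \cite{Cas1,Cas2} recovered this from Malgrange's Galois groupoid \cite{Mal}. Cantat and Loray \cite{CL} computed that groupoid for the sixth equation from the action of the mapping class group. These results concern one variable, where operation (2) has no meaning.

In several variables, Mazzocco \cite{Maz} showed that a solution of the Garnier system reduces to a system in $n-l$ variables when $l$ of its monodromy matrices are $\pm1$. Question (A) asks whether any reduction of the number of variables exists for the general solution, when reduction is understood in Hilbert's sense.

Our proof uses several known ideas. Horizontal K\"ahler differentials are the tool of Ax \cite{Ax}, and they are combined with principal connections in \cite{BCFN}. The use of frame bundles and of an infinite-dimensional Lie algebra to control operations (3) and (4) follows Malgrange and Casale. The use of Dehn twists to exclude differential invariants follows Cantat and Loray. The new ingredient is the control of operation (2), in \S\ref{sec-horizontal} and \S\ref{sec-arbitrary}.

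\subsection{Main results}

\subsubsection{A lower bound for the number of variables}
Consider an algebraic Hamiltonian system $Y\to T$ with $n$ times and phase space of dimension $2s$. Its solutions are the leaves of a foliation on $Y$. A solution is \emph{generic} if its leaf is Zariski dense. The system is \emph{full} if it has no rational differential invariants other than those coming from the symplectic form. We write $a(Y)$ for the largest dimension of an algebraic subvariety that passes through a general point and lies in a leaf. The precise statements are in Definition~\ref{def-full}. Our first theorem answers \textbf{Question (B)} for full systems.

\begin{theorem}[=Corollary~\ref{cor-main}]\label{intro-main}
Let $Y\to T$ be a full Hamiltonian system, and let $d<n-a(Y)$. Let $f$ be a function that is algebraic over the field generated by $t_1,\dots,t_n$ and a generic solution. If $f$ is $(d,2s)$-reducible, then $f$ is an algebraic function of $t_1,\dots,t_n$.
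\end{theorem}

In fact we show that the solution and all its derivatives with respect to the initial conditions acquire no new algebraic relation over the field of $(d,2s)$-reducible functions (Theorem~\ref{thm-free}).

\subsubsection{The Garnier system}
We prove that the Garnier system is full and has $a(Y)=0$. This answers \textbf{Question (A)} in the negative.

\begin{theorem}[=Theorem~\ref{thm-iso}, Case I]\label{intro-garnier}
Let $n\geq2$ and let $\theta\in\C^{n+3}$ be arbitrary. Every solution of \eqref{schlesinger} whose initial point lies outside a countable union of proper subvarieties is generic. Let $f$ be a rational function of $t$ and the $A_j$, invariant under conjugation, which is not a function of $t$ alone. Along a generic solution, $f$ is not $(n-1,2n)$-reducible.
\end{theorem}

Both numbers are optimal, because the solution is a function of $n$ variables and solves a system of order $2n$.

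\begin{corollary}[=Corollary~\ref{cor-tau}]
The tau function of a generic solution is not $(n-1,2n)$-reducible. Neither it nor a function $f$ as above can be written, on any real open set, as a superposition of polynomials and $C^\infty$ functions of $n-1$ variables.
\end{corollary}

Some genericity is necessary, as Mazzocco's reductions show. We do not classify the solutions that fail to be generic.

\subsection{A dictionary: algebraic equations vs.\ differential systems}
The proof is organized like an argument of Galois theory, according to Table~\ref{dictionary}.

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{|p{5.6cm}|p{7cm}|}
\hline
\textbf{Algebraic equation} & \textbf{Hamiltonian system}\\ \hline
Splitting field & The field $J$ of all jets of a generic solution\\ \hline
Simple Galois group & The simple Lie algebra $\g$ of formal Hamiltonian vector fields\\ \hline
Radicals & Linear systems and abelian functions\\ \hline
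Algebraic functions of $d$ variables & Arbitrary functions of $d$ variables\\ \hline
Accessory irrationalities & The earlier steps of a superposition\\ \hline
Removing parameters by a change of variables & Algebraic subvarieties in the leaves\\ \hline
\end{tabular}
\medskip
\caption{Dictionary between the two resolvent problems.}\label{dictionary}
\end{table}

In both columns, simplicity shows that a tower which solves the problem must solve all of it in one step. The difficulty is that the earlier steps may have prepared the ground for that one. In the differential setting we can show that they are of no help: they contribute only trivial $\g$-modules to the horizontal differential forms, while the solution contributes the coadjoint module. Differential forms do not detect finite extensions, so our method gives no information on the algebraic form of Hilbert's problem.

\subsection{Application to curves of higher genus}
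The same argument applies to the non-abelian Gauss--Manin connection over the moduli space of curves.

\begin{theorem}[=Theorem~\ref{thm-iso}, Case II]
Let $g\geq2$. Let $f$ be a rational function on the moduli space of genus $g$ curves with an irreducible $\mathrm{SL}_2$-connection, which does not depend on the curve alone. Along a generic isomonodromic deformation, $f$ is not $(3g-4,6g-6)$-reducible.
\end{theorem}

\subsection{Organization of the paper}
\begin{itemize}
\item \textbf{Section~\ref{sec-2} (Preliminaries)}: We translate Definition~\ref{def-reducible} into towers of differential fields, prove two lemmas on formal Hamiltonian vector fields, and introduce the field of jets.
\item \textbf{Section~\ref{sec-3} (Superpositions and algebraic subvarieties of leaves)}: We prove Theorem~\ref{intro-main}.
\item \textbf{Section~\ref{sec-4} (Isomonodromy systems)}: We verify its hypotheses for the Garnier system and for curves of higher genus.
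\end{itemize}

\section{Preliminaries}\label{sec-2}

This section collects the algebra used later. We put $k=\C(t_1,\dots,t_n)$ and $\partial_i=\partial/\partial t_i$. We fix an algebraically closed field $\UU\supset k$ to which the $\partial_i$ extend as commuting derivations, with field of constants $\C$. The main example is an algebraic closure of the field of meromorphic functions on a ball. A bar denotes algebraic closure in $\UU$, and a \emph{differential field} is a subfield of $\UU$ that contains $k$ and is stable under the $\partial_i$.

\subsection{Differential fields and K\"ahler differentials}

For differential fields $L\subset L'$, the module $\Omega_{L'/L}$ carries the commuting operators
\[
\nabla_i(f\,dg)=(\partial_if)\,dg+f\,d(\partial_ig).
\]
An element killed by all $\nabla_i$ is \emph{horizontal}, and $M^\nabla$ denotes the space of horizontal elements of a module $M$. In characteristic zero the sequence
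\begin{equation}\label{exact}
0\to \UU\otimes_{L'}\Omega_{L'/L}\to\Omega_{\UU/L}\to\Omega_{\UU/L'}\to0
\end{equation}
is exact, and the same holds with $\UU$ replaced by any field containing $L'$. We say that $J$ is \emph{free from} $L$ if these two fields are algebraically independent over $k$. This holds exactly when $\UU\otimes_J\Omega_{J/k}\to\Omega_{\UU/L}$ is injective.

\begin{lemma}\label{descent}
Let $P$ be a field, $\Delta$ a set of derivations of $P$ with field of constants $P^\Delta$, and $V$ a vector space over $P^\Delta$. Every $\Delta$-stable $P$-subspace of $P\otimes_{P^\Delta}V$ has the form $P\otimes V'$ with $V'\subset V$.
\end{lemma}

\begin{proof}
After dividing by its intersection with $V$, we may assume that the subspace meets $V$ trivially. If it is nonzero, choose in it a nonzero element with the fewest nonzero coordinates in a basis of $V$, and scale one coordinate to $1$. Applying a derivation in $\Delta$ gives a shorter element, hence zero. So the element lies in $V$, a contradiction.
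\end{proof}

We will use two standard consequences, obtained by applying the lemma to the kernel of a multiplication map. First, horizontal elements that are independent over $\C$ are independent over the field of coefficients. Second, if a subfield $P\subset\UU$ is stable under a set $\Delta$ of derivations of $\UU$, then $P$ and $\UU^\Delta$ are linearly disjoint over $P^\Delta$.

\subsection{Towers}\label{sec-towers}

Let $L$ be a differential field and $u=(u_1,\dots,u_d)\in L^d$. Put
\begin{align*}
\VV_u&=\Big\{v=\sum v_i\partial_i:\ v_i\in L,\ v(u_1)=\dots=v(u_d)=0\Big\},\\
\FF_u&=\{f\in\UU:\ v(f)=0\text{ for all }v\in\VV_u\}.
\end{align*}
Thus $\dim_L\VV_u\geq n-d$, and $\FF_u$ is the field of \emph{all} functions of $u$ in $\UU$.

We may discard some of the $u_a$, without changing $\VV_u$, so that the rows of the Jacobian matrix are independent. Then there are $L$-linear combinations $D_a$ of the $\partial_i$ with $D_au_b=\delta_{ab}$. The derivations $[D_a,D_b]$, $[D_a,v]$ for $v\in\VV_u$, and $\partial_i-\sum_a(\partial_iu_a)D_a$ all lie in $\VV_u$. So the $D_a$ preserve $\FF_u$, they commute on it, and
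\begin{equation}\label{chain}
\partial_if=\sum_a(\partial_iu_a)\,D_af\qquad(f\in\FF_u).
\end{equation}
In particular the compositum $L\FF_u$ is a differential field.

\begin{definition}\label{def-tower}
A \emph{$(d,r)$-tower} is a chain $\bar k=L_0\subset L_1\subset\dots\subset L_m$ of algebraically closed differential fields in which each step $L\subset L'$ has one of the following types:
\begin{itemize}
\item[(F)] $L'=\overline{L\FF_u}$ for some $u\in L^d$;
\item[(C)] $\trdeg(L'/L)$ is finite and $\Omega_{L'/L}$ is spanned by horizontal elements;
\item[(O)] $\trdeg(L'/L)<r$.
\end{itemize}
\end{definition}

\begin{lemma}\label{reducible-tower}
Every $(d,r)$-reducible function lies in a $(d,r)$-tower, where $\UU$ is an algebraic closure of the field of meromorphic functions on a small enough ball.
\end{lemma}

\begin{proof}
Suppose that the field $E$ of Definition~\ref{def-reducible} lies in the top field $L$ of a tower. Operation (1) stays in $L$. Operations (2) and (4) are covered by steps of types (F) and (O).

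If $\partial_i\Phi=B_i\Phi$ with $B_i$ over $L$ and $\Phi$ invertible, then the entries of $\Phi^{-1}d\Phi$ are horizontal and span $\Omega_{L(\Phi)/L}$. Next let $A$ be a complex abelian variety and $p=\exp_A(g)$, where $g$ has coordinates in $L$. For an invariant $1$-form $\omega$ on $A$, the form $p^*\omega$ is closed and its value on $\partial_i$ lies in $L$. By Cartan's formula it is horizontal in $\Omega_{L(p)/L}$, and such forms span this module. So operation (3) is covered by steps of type (C).
\end{proof}

\subsection{Formal Hamiltonian vector fields}

Equip $\C[[z_1,\dots,z_{2s}]]$ with the standard Poisson bracket, and let $\m$ be its maximal ideal. Put
\[
\g=\C[[z_1,\dots,z_{2s}]]/\C,
\]
and let $W$ be the space of linear forms on $\g$ that vanish on some power of $\m$, with the coadjoint action.

\begin{lemma}\label{simple}
\begin{enumerate}
\item The Lie algebra $\g$ is simple. Hence every finite-dimensional $\g$-module is trivial, and $W$ is a simple nontrivial module.
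\item A subalgebra of $\g$ that contains a power of $\m$ and has codimension less than $2s$ is equal to $\g$.
\end{enumerate}
\end{lemma}

\begin{proof}
A series $f\in\m$ with nonzero linear term can be completed to a system of formal Darboux coordinates. In these coordinates $\{f,\cdot\}$ is a partial derivative, so its $N$-th power maps $\m^N$ onto $\g$.

A nonzero ideal is stable under partial derivatives, so it contains such an $f$ and equals $\g$. The annihilator of a submodule of $W$ is an ideal, so $W$ is simple. This proves (1). A subalgebra as in (2) is not contained in $\m^2$, which has codimension $2s$. It therefore contains such an $f$ as well as some $\m^N$, and equals $\g$.
\end{proof}

\begin{lemma}\label{generation}
Let $(\lambda_\gamma)$ be a family of elements of $\m$ with linear terms $v_\gamma$. Assume that
\begin{itemize}
\item[(i)] the $v_\gamma$ span $\m/\m^2$;
\item[(ii)] the graph joining $\gamma$ to $\delta$ when $\{v_\gamma,v_\delta\}\neq0$ is connected;
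\item[(iii)] some bracket $\{\lambda_\gamma,\lambda_\delta\}$ has a nonzero linear term.
\end{itemize}
If a Lie subalgebra $\af\subset\m^2$ contains all $\lambda_\gamma^2$ and a power of $\m$, then $\af=\m^2$.
\end{lemma}

\begin{proof}
Let $S^j$ be the space of forms of degree $j$, and let $\gr\af\subset\bigoplus_{j\ge2}S^j$ be the algebra of lowest terms. Recall that $S^2\simeq\mathfrak{sp}_{2s}$ acts irreducibly on each $S^j$.

Suppose that $V\subset S^1$ satisfies $\mathrm{Sym}^2V\subset\gr\af$, and that $v=v_\gamma$ has $\{v,w_0\}\neq0$ for some $w_0\in V$. We apply the identity
\[
\{v^2,ww_0\}=2v\big(\{v,w\}w_0+\{v,w_0\}w\big)
\]
first with $w=w_0$ and then with any $w\in V$. It shows that $V+\C v$ has the same property as $V$. By (i) and (ii) we get $S^2\subset\gr\af$.

Suppose that $S^3\not\subset\gr\af$. Then the image of $\af$ in $\m^2/\m^4=S^2\ltimes S^3$ meets $S^3$ trivially, so it is a Levi subalgebra. By Malcev's theorem it becomes $S^2$ after applying a Poisson automorphism $\exp\{h,\cdot\}$ with $h\in S^3$. Now no $\lambda_\gamma^2$ has a cubic term. As $v_\gamma\neq0$ by (i) and (ii), no $\lambda_\gamma$ has a quadratic term. This contradicts (iii).

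Hence $S^3\subset\gr\af$. Since $\{S^3,S^j\}$ is a nonzero submodule of $S^{j+1}$, the algebra $\gr\af$ contains every $S^j$ with $j\geq2$. As $\af$ contains a power of $\m$, it equals $\m^2$.
\end{proof}

\subsection{Hamiltonian systems and their jets}\label{sec-jets}

A \emph{Hamiltonian system} is a smooth morphism $Y\to T$ of smooth irreducible varieties, with $\dim T=n$ and fibres of dimension $2s>0$, together with an algebraic symplectic form on the fibres and an algebraic flat Ehresmann connection that preserves it. After shrinking $T$ we choose \'etale coordinates $t_1,\dots,t_n$. The connection then consists of commuting lifts of the $\partial_i$ to $Y$. A \emph{solution} is a horizontal local section.

Let $R_j\to Y$ be the bundle of $j$-jets at the origin of symplectic germs from $\C^{2s}$ to the fibres of $Y\to T$. It is an algebraic principal bundle under a connected group $G_j$, and $R_0=Y$. Parallel transport acts on such jets by composition on the left. So the $\partial_i$ lift to commuting vector fields on $R_j$, which commute with $G_j$.

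\begin{definition}\label{def-full}
\begin{enumerate}
\item The system is \emph{full} if, for each $j\ge0$, every rational function on $R_j$ killed by all $\partial_i$ is constant.
\item A solution is \emph{generic} if its image is Zariski dense in $Y$.
\item The number $a(Y)$ is the largest $e$ such that each point of some nonempty Zariski open subset of $Y$ lies on an irreducible locally closed subvariety of dimension $e$ contained in a leaf.
\end{enumerate}
\end{definition}

Put
\[
K=\C(Y),\qquad J=\bigcup_j\C(R_j).
\]
Infinitesimal changes of the source coordinates give an action of $\g$ on $J$ by $k$-derivations that commute with the $\partial_i$. This action is simply transitive along the fibres over $T$, as in the formal geometry of Gelfand and Kazhdan \cite{GK}. In other words, we have an isomorphism
\begin{equation}\label{GK}
\Omega_{J/k}\xrightarrow{\ \sim\ }J\otimes_\C W,\qquad df\longmapsto(\xi\mapsto\xi f).
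\end{equation}
Through it we regard $W$ as a space of horizontal forms in $\Omega_{J/k}$. The Lie derivatives along $\g$ induce the coadjoint action on $W$. For $\alpha\in W$ we have the Maurer--Cartan equation $d\alpha(\xi,\eta)=-\alpha([\xi,\eta])$, so that $d\alpha\in\bigwedge^2_\C W$.

We recall a theorem of Bonnet \cite{Bon}. If an algebraic foliation on an irreducible complex variety has no nonconstant rational first integral, then the leaf through each point outside a countable union of proper subvarieties is Zariski dense. In particular, the solution of a full system through a very general point is generic.

\begin{lemma}\label{embedding}
For a generic solution of a full system, defined on a ball $B$, evaluation along the solution extends to an embedding of $J$ into the field of meromorphic functions on $B$ that commutes with the $\partial_i$.
\end{lemma}

\begin{proof}
Choose Darboux coordinates on the fibre at one point of the solution, and transport them along it. This gives compatible horizontal sections of all $R_j$ over $B$. Let $Z\subset R_j$ be the Zariski closure of such a section. It is a union of leaves and it dominates $Y$, so its translates by $G_j$ cover a dense open subset of $R_j$. By Bonnet's theorem one of them contains a dense leaf. Hence $Z=R_j$, and evaluation is injective on $\C(R_j)$.
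\end{proof}

\section{Superpositions and algebraic subvarieties of leaves}\label{sec-3}

This section answers Question (B). We fix a Hamiltonian system, and we assume that its field of jets $J$ is embedded in $\UU$ as a differential field. The goal is the following statement.

\begin{theorem}[Independence]\label{thm-free}
If $d<n-a(Y)$, then $J$ is free from every field in a $(d,2s)$-tower.
\end{theorem}

The proof is an induction on the length of the tower. In \S\S\ref{sec-finite}--\ref{sec-arbitrary} we fix a tower $L_0\subset\dots\subset L_m=L$ such that $J$ is free from $L$, and we put
\[
P=LJ.
\]
By \eqref{GK} we have $\Omega_{P/L}=P\otimes_\C W$. So $\g$ acts on $P$ by $L$-derivations that commute with the $\partial_i$. An element of $P$ killed by $\g$ has zero differential, so it is algebraic over $L$. Therefore
\begin{equation}\label{invariants}
P^{\g}=L.
\end{equation}

\subsection{Steps of finite transcendence degree}\label{sec-finite}

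\begin{proposition}\label{finite-steps}
If $L\subset L'$ is of type \textup{(C)}, or of type \textup{(O)} with $r=2s$, then $J$ is free from $L'$.
\end{proposition}

\begin{proof}
Regard $\UU\otimes W$ as a subspace of $\Omega_{\UU/L}$. The kernel of its map to $\Omega_{\UU/L'}$ is stable under the $\nabla_i$. By Lemma~\ref{descent} and \eqref{exact} this kernel is $\UU\otimes W_0$, where
\[
W_0=W\cap(\UU\otimes_{L'}\Omega_{L'/L}),\qquad \dim_\C W_0\leq\trdeg(L'/L).
\]
We must show that $W_0=0$. Its annihilator $\af\subset\g$ consists of the elements that extend from $J$ to $L'$-derivations of $L'J$. So $\af$ is a subalgebra. It has codimension $\dim W_0$ and it contains a power of $\m$.

\step{Type (O).} The codimension is less than $2s$, so $\af=\g$ by Lemma~\ref{simple}(2).

\step{Type (C).} Put $W'=\Omega_{L'/L}^\nabla$. Then $\Omega_{L'/L}=L'\otimes_\C W'$ and $W_0=W\cap W'$. For $\alpha\in W'$ the $2$-form $d\alpha$ is horizontal, so it lies in $\bigwedge_\C^2W'$. Horizontal forms that are independent over $\C$ are independent over $\UU$. Hence for $\alpha\in W_0$ we obtain
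\[
d\alpha\in\textstyle\bigwedge^2_\C W\cap\bigwedge_\C^2W'=\bigwedge_\C^2W_0 .
\]
By the Maurer--Cartan equation, $\af$ is an ideal. It has finite codimension, so $\af=\g$ by Lemma~\ref{simple}(1).
\end{proof}

\subsection{Horizontal forms along a tower}\label{sec-horizontal}

The next proposition is the only place where we use how $L$ was built. It relies on the fact that a step of type (F) adjoins all functions of its arguments at once.

\begin{proposition}\label{no-coadjoint}
Let $Q$ be a quotient of $\Omega_{L/k}$ by an $L$-subspace stable under the $\nabla_i$. Let $\g$ act on $P\otimes_LQ$ through the first factor. Then every homomorphism of $\g$-modules
\[
W\longrightarrow(P\otimes_LQ)^\nabla
\]
is zero.
\end{proposition}

\begin{proof}
The images of the modules $L\otimes_{L_j}\Omega_{L_j/k}$ form a finite filtration of $Q$ that is stable under the $\nabla_i$. Its $j$-th graded piece $Q_j$ is a quotient of $L\otimes_{L_j}\Omega_{L_j/L_{j-1}}$. The induced filtration of $(P\otimes_LQ)^\nabla$ has graded pieces contained in the $\g$-modules $(P\otimes_LQ_j)^\nabla$. Since $W$ is simple and nontrivial, it suffices to show that $\g$ acts trivially on each of these.

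If the $j$-th step has type (C) or (O), then $Q_j$ is finite-dimensional over $L$. So $(P\otimes_LQ_j)^\nabla$ is finite-dimensional over $\C$, and Lemma~\ref{simple}(1) applies.

Suppose that $L_j=\overline{L_{j-1}\FF_u}$. Then $Q_j$ has an $L$-basis $(e_\beta)$ consisting of classes of forms $df$ with $f\in\FF_u$. Let $v=\sum v_i\partial_i\in\VV_u$, with $v_i\in L_{j-1}$. In $\Omega_{L_j/L_{j-1}}$ we have $dv_i=0$, and hence
\[
\sum_iv_i\nabla_i(df)=\sum_iv_i\,d(\partial_if)=d(vf)=0 .
\]
So if $\sum p_\beta\otimes e_\beta$ is horizontal, then $v(p_\beta)=0$ for all $v\in\VV_u$. This says that $p_\beta\in\FF_u\subset L$. Therefore $\g$ kills every horizontal element.
\end{proof}

\subsection{Adjoining arbitrary functions}\label{sec-arbitrary}

\begin{proposition}\label{arbitrary-step}
Let $u\in L^d$ and $L'=\overline{L\FF_u}$. If $J$ is not free from $L'$, then $a(Y)\geq n-d$.
\end{proposition}

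\begin{proof}
We use the derivations $D_a$ of \S\ref{sec-towers}, and put $P_0=P\cap\FF_u$. This field contains the $u_a$ and is stable under the $D_a$. It is stable under $\g$, because $\g$ commutes with all $L$-linear combinations of the $\partial_i$.

\step{Step 1: the forms $df$ with $f\in P_0$ span $\Omega_{P/L}$.}
The field $P$ is stable under $\VV_u$. So $P$ and $\FF_u$ are linearly disjoint over $P_0$, and therefore $P$ and $L\FF_u$ are linearly disjoint over $LP_0$. If $P_0$ were contained in $L$, then $J$ would be free from $L'$. Hence $P_0\not\subset L$, and the span of the forms $df$, $f\in P_0$, is a nonzero subspace of $\Omega_{P/L}=P\otimes W$.

By \eqref{chain} this span is stable under the $\nabla_i$, so it equals $P\otimes W_1$ for some nonzero $W_1\subset W$. It is also stable under $\g$. As $W$ is simple, $W_1=W$.

\step{Step 2: the same relations hold over $k$.}
For $f\in P_0$ define
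\[
\delta f=df-\sum_a(D_af)\,du_a\in\Omega_{P/k},
\]
and let $N$ be the $P$-span of these forms. By \eqref{chain} and the symmetry of $D_aD_bf$,
\[
\nabla_i(\delta f)=\sum_a(\partial_iu_a)\,\delta(D_af).
\]
The Lie derivative of $\delta f$ along $\xi\in\g$ is $\delta(\xi f)$. So $N$ is stable under the $\nabla_i$ and under $\g$.

The image of $\delta f$ in $\Omega_{P/L}$ is $df$. Thus Step 1 shows that the map
\[
P\otimes_L\Omega_{L/k}\longrightarrow\Omega_{P/k}/N
\]
is surjective. Its kernel is stable under $\g$. By Lemma~\ref{descent} and \eqref{invariants}, the kernel is $P\otimes_LN'$, where $N'=N\cap\Omega_{L/k}$ is stable under the $\nabla_i$. We obtain an isomorphism
\[
\Omega_{P/k}/N\simeq P\otimes_LQ,\qquad Q=\Omega_{L/k}/N',
\]
which is compatible with the $\nabla_i$ and with $\g$. The composite $W\subset\Omega_{J/k}\to\Omega_{P/k}/N$ is a homomorphism of $\g$-modules with horizontal image. It vanishes by Proposition~\ref{no-coadjoint}. Since $W$ spans $\Omega_{J/k}$, we conclude that
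\begin{equation}\label{inclusion}
\Omega_{J/k}\subset N .
\end{equation}

\step{Step 3: algebraic subvarieties in the leaves.}
Let $D$ be any derivation of $\UU$ that kills $P_0$. Then $D'=D-\sum_iD(t_i)\partial_i$ is a $k$-derivation. For $f\in P_0$ we have $Df=Du_a=0$, so \eqref{chain} gives
\[
\langle D',\delta f\rangle=D'f-\sum_a(D_af)\,D'u_a=0 .
\]
By \eqref{inclusion}, $D'$ kills $J$. In particular
\begin{equation}\label{tangent}
D|_K=\sum_iD(t_i)\,\partial_i|_K .
\end{equation}

Put $e=\trdeg(KP_0/P_0)$. The elements of $\VV_u$ kill $P_0$ and are determined by their values on $t_1,\dots,t_n$. Hence $e\geq\dim_L\VV_u\geq n-d$. Choose a subfield $F\subset P_0$, finitely generated over $\C$, with $\trdeg(KF/F)=e$. Then every $F$-derivation of $KF$ extends to a derivation of $\UU$ that kills $P_0$, and so it satisfies \eqref{tangent}.

Let $Z$ be a variety with function field $F$, and let $Y'\subset Y\times Z$ be the irreducible subvariety with function field $KF$. After shrinking $Y'$, the map $Y'\to Z$ is smooth of relative dimension $e$. By \eqref{tangent} its fibres, seen as subvarieties of $Y$, are tangent to the foliation, so each of their components lies in a leaf. They cover a nonempty Zariski open subset of $Y$, because $Y'\to Y$ is dominant. Thus $a(Y)\geq e\geq n-d$.
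\end{proof}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of Theorem~\ref{thm-free}]
The field $J$ is free from $L_0=\bar k$. This property passes through steps of types (C) and (O) by Proposition~\ref{finite-steps}. It passes through steps of type (F) by Proposition~\ref{arbitrary-step}, since $a(Y)<n-d$.
\end{proof}

\begin{corollary}\label{cor-main}
Let $Y\to T$ be a full Hamiltonian system and let $d<n-a(Y)$. Regard $K=\C(Y)$ as a field of functions of $t$ by means of a generic solution. If a function $f$ is algebraic over $K$ and $(d,2s)$-reducible, then $f$ is algebraic over $\C(t_1,\dots,t_n)$.
\end{corollary}

\begin{proof}
By Lemmas~\ref{reducible-tower} and \ref{embedding}, we can choose $\UU$ to contain $J$ and a $(d,2s)$-tower whose top field $L$ contains $f$. By Theorem~\ref{thm-free}, $J$ is free from $L$. So $f\in\bar J\cap L=\bar k$.
\end{proof}

\section{Isomonodromy systems}\label{sec-4}

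We now answer Question (A). We show that two families of isomonodromy systems are full (Proposition~\ref{prop-full}), and that their very general leaves contain no algebraic curve (Proposition~\ref{prop-curves}). Both facts come from the action of Dehn twists on character varieties.

\subsection{The Riemann--Hilbert correspondence}

We treat two cases together.

\step{Case I.} Let $n\geq2$ and $\theta\in\C^{n+3}$. Let $\Sigma$ be the sphere with $n+3$ punctures, and let $T=M_{0,n+3}$. Let $Y\to T$ be the moduli space of stable parabolic $\mathrm{SL}_2$-connections with exponents $\pm\theta_j/2$, for a generic choice of weights. It is birational over $T$ to the phase space of \eqref{schlesinger}. Let $\XX$ be the $\mathrm{SL}_2(\C)$-character variety of $\Sigma$ with traces $2\cos\pi\theta_j$ at the punctures.

\step{Case II.} Let $\Sigma$ be closed of genus $g\geq2$, and put $n=3g-3$. Let $T$ be the moduli space of genus $g$ curves with symplectic level $3$ structure, and let $Y\to T$ be the moduli space of irreducible $\mathrm{SL}_2$-connections. Let $\XX$ be the $\mathrm{SL}_2(\C)$-character variety of $\Sigma$.

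\smallskip
In both cases $\Gamma=\pi_1(T)$ has finite index in the mapping class group of $\Sigma$. The following facts are due to Inaba, Iwasaki and Saito \cite{IIS,Ina,Iwa} in Case I. For Case II see \cite{Sim,Gol84,RBC}.

\begin{theorem}\label{RH}
\begin{enumerate}
\item Isomonodromic deformation makes $Y\to T$ a Hamiltonian system with irreducible fibres of dimension $2n$.
\item Every path in $T$ lifts to the leaves, so that $\Gamma$ acts holomorphically on a fibre $Y_0$.
\item The variety $\XX$ is irreducible. The monodromy map $Y_0\to\XX$ is $\Gamma$-equivariant, and it is biholomorphic over a smooth, dense, $\Gamma$-invariant Zariski open subset $\XX^\circ$. There it identifies the symplectic form with a constant multiple of Goldman's form.
\end{enumerate}
\end{theorem}

We identify $\XX^\circ$ with its preimage in $Y_0$. For a simple closed curve $\gamma$ on $\Sigma$, let $\tau_\gamma$ be the Dehn twist and let $f_\gamma(\rho)=\tr\rho(\gamma)$. Where $f_\gamma\neq\pm2$, we write locally
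\[
f_\gamma=2\cosh\ell_\gamma,\qquad\rho(\gamma)=\exp(\ell_\gamma H),
\]
where $H$ has eigenvalues $\pm1$. By Goldman \cite{Gol86}, the Hamiltonian flow of $\ell_\gamma$ is, up to a constant change of speed, the deformation that reglues $\rho$ along $\gamma$ by $\exp(xH)$, $x\in\C$. The twist $\tau_\gamma$ reglues by $\rho(\gamma)$.

Suppose that the representation $y\in\XX^\circ$ sends $\gamma$ to a noncentral element of order dividing $m$. Near $y$ the map $\tau_\gamma^m$ then reglues by $\exp(m(\ell_\gamma-\ell_\gamma(y))H)$. So, for a fixed constant $c\neq0$,
\begin{equation}\label{twist}
\text{near $y$, the map $\tau_\gamma^m$ is the time $cm$ flow of }\ h_{\gamma,y}:=(\ell_\gamma-\ell_\gamma(y))^2 .
\end{equation}
The germ $h_{\gamma,y}$ is defined at every point $y$ with $f_\gamma(y)\ne\pm2$, and it does not depend on the branch of $\ell_\gamma$.

\subsection{Poisson brackets of trace functions}

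\begin{lemma}\label{brackets}
In Case I, let $\gamma$ and $\delta$ be simple closed curves with geometric intersection number two. Then the rational function $\{\ell_\gamma,\ell_\delta\}^2$ is not constant on $\XX$. In Case II the same holds whenever the intersection number is positive.
\end{lemma}

\begin{proof}
\step{Case I.} A neighbourhood of $\gamma\cup\delta$ is a sphere with four holes. Let $b_1,\dots,b_4$ be its boundary traces, put $x=f_\gamma$ and $y=f_\delta$, and let $z$ be the third Fricke coordinate. The characters of this subsurface are the solutions of
\[
x^2+y^2+z^2+xyz=Ax+By+Cz+D,
\]
where
\begin{gather*}
A=b_1b_2+b_3b_4,\qquad B=b_1b_4+b_2b_3,\qquad C=b_1b_3+b_2b_4,\\
D=4-\textstyle\sum b_j^2-b_1b_2b_3b_4 .
\end{gather*}
Moreover $\{x,y\}=\kappa(2z+xy-C)$ for a constant $\kappa\neq0$; see \cite{Gol86,Gol09}. Eliminating $z$, we get
\begin{equation}\label{fricke}
\kappa^{-2}\{\ell_\gamma,\ell_\delta\}^2
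=1+\frac{-2Cxy+4Ax+4By+C^2+4D-16}{(x^2-4)(y^2-4)} .
\end{equation}

Each hole is a disc containing at least one puncture. Call $b_j$ \emph{free} if its disc contains at least two. As $n+3\geq5$, at least one $b_j$ is free. The traces of two matrices in $\mathrm{SL}_2(\C)$ and of their product can be prescribed arbitrarily. So a matrix of trace different from $\pm2$ is a product of two, or of any larger number of, matrices with prescribed traces. Hence a representation of the subsurface extends to $\Sigma$ as soon as its free traces differ from $\pm2$ and its other boundary traces have the required values.

The Fricke equation is monic in $z$, so $x$, $y$ and the free $b_j$ are algebraically independent on $\XX$. If \eqref{fricke} were constant, its numerator would vanish identically, which would give $C=0$ and $D=4$. But $D$ has degree two in each free $b_j$.

\step{Case II.} On the Fuchsian locus, $2\ell_\gamma$ is the hyperbolic length of $\gamma$, for a suitable branch and up to an additive constant. The length of $\delta$ has positive second derivative along the twist flow of $\gamma$, by \cite{Wol}. So $\{\ell_\gamma,\ell_\delta\}$ is not locally constant.
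\end{proof}

\begin{lemma}\label{curves}
There is a countable set $\mathcal C$ of simple closed curves such that, for very general $y\in\XX^\circ$, the germs $\ell_\gamma-\ell_\gamma(y)$ with $\gamma\in\mathcal C$ satisfy the hypotheses of Lemma~\ref{generation}.
\end{lemma}

\begin{proof}
In Case I, place $n+2$ of the punctures at the vertices of a convex polygon and the last one at infinity. Let $\mathcal C$ consist of the convex curves around two or three of the vertices. Together with the constant traces at the punctures, their traces generate the coordinate ring of $\XX$, see \cite{Gol09,GX}. This gives (i). Two pairs with one common vertex give curves that meet twice. For each triple, some side of the polygon joins a vertex of the triple to a vertex outside it, and the curves of the triple and of this side meet twice. So Lemma~\ref{brackets} gives (ii) and (iii).

In Case II, take all essential simple closed curves. Their traces generate the coordinate ring \cite{GX}, and any two of them intersect a third. We conclude again by Lemma~\ref{brackets}.
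\end{proof}

\subsection{Absence of differential invariants}

Suppose that $f_\gamma$ is not constant. Let $\Pi_\gamma\subset\XX^\circ$ be the set of representations that send $\gamma$ to a noncentral element of finite order. It is the union of the level sets of $f_\gamma$ over a dense subset of $(-2,2)$, and $f_\gamma$ omits only finitely many values on $\XX^\circ$. These level sets accumulate along one another. So $\Pi_\gamma$ lies in no proper closed analytic subset of the connected manifold $\XX^\circ\setminus\{f_\gamma=\pm2\}$. The same is true for its preimage in $R_j$.

\begin{lemma}\label{commute}
A meromorphic function $\Phi$ on $\XX^\circ$ that is invariant under a nontrivial power of $\tau_\gamma$ satisfies $\{f_\gamma,\Phi\}=0$.
\end{lemma}

\begin{proof}
We may assume that $f_\gamma$ is not constant. Let $y\in\Pi_\gamma$ be a point where $\Phi$ is holomorphic and $df_\gamma\neq0$. By \eqref{twist}, a power of $\tau_\gamma$ that preserves $\Phi$ fixes $y$, and its derivative there is a nontrivial transvection along the Hamiltonian vector of $f_\gamma$. This derivative preserves $d\Phi(y)$, so $\{f_\gamma,\Phi\}(y)=0$. By the remark above, the bracket vanishes identically.
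\end{proof}

\begin{proposition}\label{prop-full}
The system $Y\to T$ is full.
\end{proposition}

\begin{proof}
Let $\Phi$ be a rational function on $R_j$ killed by the $\partial_i$. We take the base point of $T$ general and restrict $\Phi$ to the part of $R_j$ over $Y_0$. The restriction is $\Gamma$-invariant, by Theorem~\ref{RH}(2). It suffices to show that it is constant.

The Hamiltonian flow of a germ $h\in\m_y^2$ fixes $y$, so it acts on the fibre $R_{j,y}$. For $\gamma\in\mathcal C$, the germs $h_{\gamma,y}$ define in this way a holomorphic vertical vector field $E_\gamma$ on $R_j$ over $\XX^\circ\setminus\{f_\gamma=\pm2\}$. The quadratic term of $h_{\gamma,y}$ is the square of a linear form, so the flow is unipotent on $j$-jets. It therefore depends polynomially on the time.

Let $y\in\Pi_\gamma$. By \eqref{twist}, infinitely many members of this flow are induced by elements of $\Gamma$. If $\Phi$ is defined at some point of $R_{j,y}$, its restriction to $R_{j,y}$ is a rational function, and so it is invariant under the whole flow. Thus $E_\gamma\Phi$ vanishes over $\Pi_\gamma$ wherever $\Phi$ is defined. It follows that $E_\gamma\Phi=0$ identically.

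Now let $y$ be very general. The elements of $\m_y^2$, in the completed local ring, whose vector fields kill $\Phi|_{R_{j,y}}$ form a Lie subalgebra. It contains $\m_y^{j+2}$ and all $h_{\gamma,y}$ with $\gamma\in\mathcal C$. By Lemmas~\ref{generation} and \ref{curves} it equals $\m_y^2$. So $\Phi$ is constant on $R_{j,y}$, and $\Phi$ comes from a $\Gamma$-invariant rational function on $Y_0$.

By Lemma~\ref{commute}, this function Poisson commutes with all $f_\gamma$. Their differentials span the cotangent space, so $\Phi$ is constant.
\end{proof}

\subsection{Absence of algebraic curves in the leaves}

\begin{proposition}\label{prop-curves}
We have $a(Y)=0$.
\end{proposition}

\begin{proof}
Suppose that a leaf contains an irreducible algebraic curve, with normalization $Z$. The map $Z\to T$ is not constant. Its image on fundamental groups, suitably conjugated into $\Gamma$, fixes the monodromy representation of the leaf. We claim that this image contains an element that acts nontrivially on $\XX$. This will prove the proposition, because $\Gamma$ is countable and so a very general point of $\XX$ is fixed by no such element.

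\step{Case I.} The variety $T$ is affine, so some point of the completion of $Z$ maps to the boundary of $\overline M_{0,n+3}$. A small loop around this point maps to a product $\tau=\tau_{\gamma_1}^{m_1}\cdots\tau_{\gamma_l}^{m_l}$ of twists along disjoint, distinct, essential curves, with $l\geq1$ and all $m_i\neq0$. Complete these curves to a pants decomposition, and choose a curve $\delta$ that meets $\gamma_1$ twice and misses the others. If $\tau$ acted trivially, then $f_\delta$ would be invariant under $\tau_{\gamma_1}^{m_1}$. Lemma~\ref{commute} would then give $\{f_{\gamma_1},f_\delta\}=0$, contrary to Lemma~\ref{brackets}.

\step{Case II.} The image of $\pi_1(Z)$ is nontrivial. Otherwise $Z$ would map nonconstantly to Teichm\"uller space, which is a bounded domain. A nontrivial element of $\Gamma$ acts nontrivially on Teichm\"uller space, hence on $\XX$.
\end{proof}

\subsection{Conclusion}

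\begin{theorem}\label{thm-iso}
In Cases I and II, the solution through each point of $Y$ outside a countable union of proper subvarieties is generic. Let $f$ be a rational function on $Y$ that is not constant on the general fibre of $Y\to T$. Along a generic solution, $f$ is not $(n-1,2n)$-reducible.
\end{theorem}

\begin{proof}
The first assertion follows from Proposition~\ref{prop-full} and Bonnet's theorem. Since the fibres are irreducible, $f$ is transcendental over $k$. By Propositions~\ref{prop-full} and \ref{prop-curves}, Corollary~\ref{cor-main} applies with $d=n-1$ and $s=n$.
\end{proof}

The tau function of a solution of \eqref{schlesinger} is defined, up to a constant factor, by
\[
\partial_i\log\tau=H_i:=\sum_{\substack{1\le j\le n+2\\ j\neq i}}\frac{\tr(A_iA_j)}{t_i-t_j}.
\]

\begin{corollary}\label{cor-tau}
Consider a generic solution of the Garnier system in $n\geq2$ variables.
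\begin{enumerate}
\item Its tau function is not $(n-1,2n)$-reducible.
\item Let $f$ be the tau function, or a function as in Theorem~\ref{thm-iso}. There is no nonempty open subset of $\mathbb R^n$ on which $\operatorname{Re}f$ and $\operatorname{Im}f$ are both finite superpositions of polynomials and $C^\infty$ functions of $n-1$ variables.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The phase space of \eqref{schlesinger} is the product of $T$ with a fixed symplectic variety, and $H_1$ is the Hamiltonian of the flow in $t_1$. If $H_1$ were constant on the fibres, the lines parallel to the $t_1$-axis would lie in leaves, contrary to Proposition~\ref{prop-curves}. So $H_1$ is not $(n-1,2n)$-reducible, by Theorem~\ref{thm-iso}. Any differential field containing $\tau$ contains $H_1$, so the same holds for $\tau$.

(2) Suppose that such an open set exists. Choose a point $t^0$ in it near which the solution and $f$ are holomorphic. Let $\UU$ be an algebraic closure of the fraction field of $\C[[t-t^0]]$. Its field of constants is $\C$, and it contains $J$ by Lemma~\ref{embedding}.

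If $\varphi,u_1,\dots,u_{n-1}$ are smooth, the chain rule shows that the Taylor series of $\varphi(u)$ lies in $\FF_{\hat u}$, where $\hat u$ is the Taylor series of $u$. So the Taylor series of $f$ lies in the top field $L$ of a tower whose steps have type (F) with $d=n-1$. Then $L$ contains an element of $K$ that is transcendental over $k$, namely $f$ or $H_1$. This contradicts Theorem~\ref{thm-free}.
\end{proof}

\end{document}
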